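# Finite Proofs for Nondeterministic Quantum Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hoare logic of Feng and Xu for quantum programs with demonic choice is relatively complete, but its derivations are in general infinite. One rule takes infinitely many premises, and the loop rule needs a ranking sequence for every scheduler. We give a sound and relatively complete system for total correctness in which derivations are finite and each loop has one finite ranking assertion. We then determine how far completeness can be made absolute. Every valid formula with finite algebraic data has a machine-checkable derivation once its precondition is scaled by any rational factor below one. Projective assertions need no scaling. We show that the scaling cannot be dropped in general, that no scaling suffices for partial correctness, and that approximate verification of total correctness is TOWER-complete. The lower bound already holds for almost-sure termination of a single loop.

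## 1 Introduction

Demonic choice leaves some decisions of a program to an adversary, so a correctness proof must cover every way of making them. Feng and Xu [1] extended Ying's quantum Hoare logic [2] to this setting, with sets of hermitian operators as assertions. Their main theorems state that two proof systems, for partial and for total correctness, are sound and relatively complete.

These theorems do not provide proofs that can be written down. The invariants are arbitrary sets, and the rule (Union) may have uncountably many premises. Total correctness of a loop requires a predicate for each scheduler and each number of iterations. The tool in [1] is restricted to finite assertions and partial correctness.

More is known about termination. Li, Yu and Ying [3] proved that almost-sure termination of a single loop is decidable, without a complexity bound. An Ackermannian bound for the more general polynomial programs with equality guards appears in [4], and Fu et al. [5] state an exponential-time bound for the quantum problem. Linear ranking supermartingales are studied in [6], and several reachability problems for quantum Markov decision processes are undecidable [7]. More recent work treats refinement of nondeterministic programs [8] and certificates for deterministic loops [9].

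In this paper we treat the full language of [1], with nested loops and no assumption of termination. Our contributions are as follows.

- **An unrolling theorem** (Theorem 3.2). Unrolling all loops $O(\log(1/\varepsilon))$ times preserves weakest preconditions up to a factor $1-\varepsilon$. The constant is computable and independent of the postcondition.
- **Finite derivations** (Theorems 4.1 and 4.3). Relative completeness holds without infinitary rules and without schedulers in the rules.
- **Absolute completeness up to scaling** (Theorem 4.2). If $\{\Theta\}S\{\Psi\}$ is totally correct and has finite algebraic data, then a machine-checkable derivation of $\{(1-\varepsilon)\Theta\}S\{\Psi\}$ can be computed. For projectors one can take $\varepsilon=0$.
- **Matching limits** (Theorems 5.1 and 5.2). No effective system achieves $\varepsilon=0$ in general, or any $\varepsilon<1$ for partial correctness. Approximate verification and almost-sure termination are TOWER-complete. In particular, the exponential-time bound stated in [5] cannot hold.

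Several ingredients have earlier sources. Our loop rule combines the zero-one law of McIver and Morgan [10] with scaled submartingales [11]. The completeness proof uses most general formulas [12], a super-operator rule as in [13], and maximally entangled predicates as in [8]. The unrolling theorem uses Zimin words [14] and a concavity argument in the style of Krasnoselskii [15]. Lagarias and Wang [16] obtained a related tower-type upper bound for products of Euclidean contractions. The lower bound adapts Stockmeyer's nested counters [17], which were used for similar purposes in [18, 19].

Sec. 2 fixes notation and Sec. 3 states the unrolling theorem. Sec. 4 presents the proof systems, and Sec. 5 their limits. Sec. 6 concludes. Full proofs of the theorems are in the appendix.

## 2 Background

All Hilbert spaces are finite-dimensional, and $\sqsubseteq$ is the Löwner order. A *predicate* is an operator $M$ with $0\sqsubseteq M\sqsubseteq I$. A *super-operator* is a completely positive, trace-nonincreasing map, and a *channel* is a trace-preserving one. We write $\mathcal E\preceq\mathcal F$, and say that $\mathcal F$ *dominates* $\mathcal E$, if $\mathcal F-\mathcal E$ is completely positive. Equivalently, $J(\mathcal E)\sqsubseteq J(\mathcal F)$ for the Choi matrix $J(\mathcal E)=\sum_{i,j}|i\rangle\langle j|\otimes\mathcal E(|i\rangle\langle j|)$.

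Let $\mathcal K(\mathcal E)$ be the span of the Kraus operators of $\mathcal E$. Under vectorisation it is the range of $J(\mathcal E)$. Hence
$$\mathcal K\Big(\sum_i\mathcal E_i\Big)=\sum_i\mathcal K(\mathcal E_i),\qquad \mathcal K(\mathcal E\circ\mathcal F)=\mathcal K(\mathcal E)\,\mathcal K(\mathcal F).\tag{1}$$
The first identity includes convergent series, and the product in the second is the span of all products.

**Lemma 2.1.** Let $\mathcal F,\mathcal G$ be super-operators in dimension $d$ with $\mathcal K(\mathcal G)\subseteq\mathcal K(\mathcal F)$. If $c>0$ and every nonzero eigenvalue of $J(\mathcal F)$ is at least $cd$, then $c\,\mathcal G\preceq\mathcal F$.

*Proof.* Let $\Pi$ project onto the range of $J(\mathcal F)$. Since $\operatorname{tr}J(\mathcal G)\le d$, we have $cJ(\mathcal G)\sqsubseteq cd\,\Pi\sqsubseteq J(\mathcal F)$. ∎

Put $Z(1,m)=1$ and $Z(r+1,m)=Z(r,m)\,(m^{Z(r,m)}+1)$.

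**Lemma 2.2** (Zimin [14]). Every word of length $Z(r,m)$ over $m$ letters has a factor $z_r$, where $z_1$ is nonempty and $z_{i+1}=z_ix_iz_i$ for some words $x_i$.

*Proof.* Use induction on $r$. Cut a word of length $Z(r+1,m)$ into blocks of length $Z(r,m)$. Two blocks are equal, so they contain the same $z_r$. ∎

Write $\exp_h$ for the $h$-fold iterate of $x\mapsto2^x$, and $\mathrm{tow}(h)=\exp_h(1)$. Then $Z(r,m)\le\exp_{O(r)}(m)$. The class TOWER consists of the problems decidable in time $\mathrm{tow}(e(n))$ for some elementary function $e$. Hardness refers to elementary reductions [20]. A TOWER-hard problem has no elementary-time algorithm.

**Notation conventions.** Operations extend to sets element-wise, and operators extend to further qubits by the identity. An object is *explicit* if all its sets are finite and all its numbers are algebraic.

## 3 Nondeterministic quantum programs

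### 3.1 Syntax and denotational semantics

We use the language and semantics of [1]:
$$\begin{aligned}S::={}&\mathbf{skip}\mid\mathbf{abort}\mid\bar q:=0\mid\bar q\mathrel{*\!\!=}U\mid S_0;S_1\mid S_0\,\square\,S_1\mid\\&\mathbf{if}\ \mathcal M[\bar q]\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0\ \mathbf{end}\mid\mathbf{while}\ \mathcal M[\bar q]\ \mathbf{do}\ B\ \mathbf{end}.\end{aligned}$$
Here $\mathcal M=\{P_0,P_1\}$ is a projective measurement, and we put $\mathcal P^i(\rho)=P_i\rho P_i$. The conditional is abbreviated to $\mathbf{if}$, and $L$ always denotes a loop with body $B$. For the program under consideration, $V$ is its set of qubits and $d=2^{|V|}$.

The semantics $[\![S]\!]$ is a set of super-operators. For the four basic commands it contains only the identity, the zero map, the reset of $\bar q$, and conjugation by $U$, respectively. Further,
$$[\![S_0;S_1]\!]=[\![S_1]\!]\circ[\![S_0]\!],\qquad[\![S_0\,\square\,S_1]\!]=[\![S_0]\!]\cup[\![S_1]\!],\qquad[\![\mathbf{if}]\!]=[\![S_0]\!]\circ\mathcal P^0+[\![S_1]\!]\circ\mathcal P^1.$$

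For a finite word $u=\mathcal E_1\cdots\mathcal E_n$ of super-operators, let $\mathcal T_u=\mathcal E_n\circ\mathcal P^1\circ\cdots\circ\mathcal E_1\circ\mathcal P^1$. For a finite or infinite word $w$, let $\mathcal F_w$ be the sum of $\mathcal P^0\circ\mathcal T_u$ over the finite proper prefixes $u$ of $w$. Thus
$$\mathcal F_{uv}=\mathcal F_u+\mathcal F_v\circ\mathcal T_u.\tag{2}$$
A *scheduler* is a word $\eta\in[\![B]\!]^\omega$, and $[\![L]\!]$ is the set of all $\mathcal F_\eta$. By (2),
$$[\![L]\!]=\mathcal P^0+[\![B;L]\!]\circ\mathcal P^1.\tag{3}$$

### 3.2 Bounded unrolling

For $n\ge1$, the loop-free program $S^{[n]}$ is obtained by recursively replacing each loop $L$ with $W_n$, where
$$W_0=\mathbf{abort},\qquad W_{j+1}=\mathbf{if}\ \mathcal M[\bar q]\ \mathbf{then}\ B^{[n]};W_j\ \mathbf{else}\ \mathbf{skip}\ \mathbf{end}.$$
The set $[\![W_j]\!]=\{\mathcal F_w:w\in[\![B^{[n]}]\!]^j\}$ is finite. We also put $S^{[\infty]}=S$.

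**Lemma 3.1.** If $n\le n'\le\infty$, every element of $[\![S^{[n']}]\!]$ dominates an element of $[\![S^{[n]}]\!]$.

*Proof.* Use structural induction. For loops, $\mathcal F_w$ is monotone in each letter of $w$ and grows when $w$ is extended. ∎

For sets of super-operators, write $\mathbb E\trianglelefteq\mathbb F$ if every element of $\mathbb F$ dominates a convex combination of elements of $\mathbb E$. This is the Smyth order of [8], taken up to convex hulls. It is transitive and compatible with composition, sums and unions.

**Theorem 3.2.** For every program $S$ there is an integer $K\ge1$ such that, for all $k\ge1$ and $n\ge Kk$,
$$(1-2^{-k})[\![S]\!]\ \trianglelefteq\ [\![S^{[n]}]\!]\ \trianglelefteq\ [\![S]\!].$$
Suppose $S$ is explicit, has description length $|S|$, and has loop nesting depth less than $\nu$. Then $K$ is computable, and both $K$ and the time to compute it are at most $\exp_{O(\nu d^2)}(|S|)$.

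*Proof.* (Sketch) A sufficiently long finite schedule contains a factor that can be repeated forever without enlarging the Kraus span. By Lemma 2.1, the finite schedule therefore dominates a fixed fraction of an infinite one. Convexity raises this fraction to $1-2^{-k}$. Details are in Appendix A.1. ∎

## 4 Verification of nondeterministic quantum programs

### 4.1 Correctness formulas

An *assertion* is a nonempty set of predicates on a fixed finite set of qubits. We assume that at least $|V|$ of these qubits lie outside $V$, since unused qubits do not affect validity. For a positive operator $\rho$, put
$$\mathrm{Exp}(\rho\models\Theta)=\inf_{M\in\Theta}\operatorname{tr}(M\rho).$$
We write $\Theta\sqsubseteq_{\inf}\Psi$ if $\mathrm{Exp}(\rho\models\Theta)\le\mathrm{Exp}(\rho\models\Psi)$ for all $\rho$. For explicit assertions this is a sentence of real algebra, so it is decidable in elementary time [21]. Define
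$$wp.S.\Psi=\{\mathcal E^\dagger(M):\mathcal E\in[\![S]\!],\,M\in\Psi\},\qquad wlp.S.\Psi=\{I-\mathcal E^\dagger(I-M):\mathcal E\in[\![S]\!],\,M\in\Psi\}.$$
As in [1], $\models_{tot}\{\Theta\}S\{\Psi\}$ holds iff $\Theta\sqsubseteq_{\inf}wp.S.\Psi$, and $\models_{par}\{\Theta\}S\{\Psi\}$ holds iff $\Theta\sqsubseteq_{\inf}wlp.S.\Psi$.

Abbreviate $\mathcal P^0(\Psi)+\mathcal P^1(\Theta)$ to $[\Psi,\Theta]$. Then
$$\mathrm{Exp}(\rho\models[\Psi,\Theta])=\mathrm{Exp}(\mathcal P^0(\rho)\models\Psi)+\mathrm{Exp}(\mathcal P^1(\rho)\models\Theta).$$
Both $[\cdot,\cdot]$ and $wp.S$ are monotone for $\sqsubseteq_{\inf}$.

A convex combination of numbers is at least their minimum. Theorem 3.2 therefore gives, for every assertion $\Psi$ and all $n\ge Kk$,
$$(1-2^{-k})\,wp.S.\Psi\ \sqsubseteq_{\inf}\ wp.S^{[n]}.\Psi\ \sqsubseteq_{\inf}\ wp.S.\Psi.\tag{4}$$
In particular, for explicit data, $\mathrm{Exp}(\rho\models wp.S.\Psi)$ is computable to any relative error.

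### 4.2 Proof systems

**Total correctness.** From [1] we keep the axioms $\{wp.S.\Psi\}S\{\Psi\}$ for the basic commands, with $\{0\}\,\mathbf{abort}\,\{0\}$ for $\mathbf{abort}$. We also keep four rules:
$$\text{(Seq)}\ \frac{\{\Theta\}S_0\{\Theta'\}\quad\{\Theta'\}S_1\{\Psi\}}{\{\Theta\}S_0;S_1\{\Psi\}}\qquad\text{(NDet)}\ \frac{\{\Theta\}S_0\{\Psi\}\quad\{\Theta\}S_1\{\Psi\}}{\{\Theta\}S_0\,\square\,S_1\{\Psi\}}$$
$$\text{(Meas)}\ \frac{\{\Theta_0\}S_0\{\Psi\}\quad\{\Theta_1\}S_1\{\Psi\}}{\{[\Theta_0,\Theta_1]\}\,\mathbf{if}\,\{\Psi\}}\qquad\text{(Imp)}\ \frac{\Theta\sqsubseteq_{\inf}\Theta'\quad\{\Theta'\}S\{\Psi'\}\quad\Psi'\sqsubseteq_{\inf}\Psi}{\{\Theta\}S\{\Psi\}}$$
The rules (WhileT) and (Union) of [1] are replaced by
$$\text{(Loop)}\ \frac{\{\Theta\}B\{[\Psi,\Theta]\}\qquad\{\Gamma\}B\{\tfrac12[I,\Gamma]\}\qquad c\,\Theta\sqsubseteq_{\inf}\Gamma}{\{[\Psi,\Theta]\}\,L\,\{\Psi\}}\qquad\text{(Frame)}\ \frac{\{\Theta\}S\{\Psi\}}{\{\mathbb L(\Theta)\}S\{\mathbb L(\Psi)\}}.$$
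In (Loop), the *ranking assertion* $\Gamma$ is finite and $c>0$ is rational. In (Frame), $\mathbb L$ is a nonempty set of completely positive maps on qubits not occurring in $S$, such that $\mathbb L(\Theta)$ and $\mathbb L(\Psi)$ are assertions.

Derivations are finite trees. The correctness of an explicit derivation is decidable.

**Example 4.1.** Let $P_i=|i\rangle\langle i|$ on a qubit $q$, and let $B$ be $q\mathrel{*\!\!=}X\ \square\ q\mathrel{*\!\!=}H$. Take
$$\Gamma=\{\tfrac12U^\dagger(P_0+\tfrac14P_1)U:U\in\{X,H\}\}.$$
Then $[I,\Gamma]=\{P_0+\frac12P_1,\ P_0+\frac5{16}P_1\}$. Both elements lie above $P_0+\frac14P_1$, which gives the second premise of (Loop). Both elements of $\Gamma$ lie above $I/8$. Taking $\Theta=\Psi=I$ and $c=1/8$ yields $\{I\}L\{I\}$.

**Theorem 4.1.** A formula is totally correct iff it is derivable. Moreover, each loop $L$ has one finite ranking assertion $\Gamma_L$ and one constant $c_L$ that serve for all specifications.

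**Theorem 4.2.** Let $\{\Theta\}S\{\Psi\}$ be explicit.

1. It is totally correct iff $\{\theta\Theta\}S\{\Psi\}$ has an explicit derivation for every rational $\theta\in(0,1)$. The derivation is then computable from the formula and $\theta$.
2. If $\Theta$ and $\Psi$ are single projectors, the formula is totally correct iff it has an explicit derivation itself.

*Proof of Theorems 4.1 and 4.2.* (Sketch) The second premise of (Loop) forces the expectation of $\Gamma$ to zero along every run. The third premise does the same for $\Theta$. For completeness, we obtain $\Gamma_L$ from a discounted unrolling, and (Frame) reduces every postcondition to one maximally entangled predicate. Details are in Appendices A.2 and A.3. ∎

**Partial correctness.** The system of [1] for partial correctness has the axiom $\{I\}\,\mathbf{abort}\,\{0\}$ and the rule (While), which is (Loop) with only its first premise. Let (Frame′) be (Frame) with each $\Lambda\in\mathbb L$ acting by $M\mapsto I-\Lambda(I-M)$.

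**Theorem 4.3.** With (Union) replaced by (Frame′), that system remains sound and relatively complete for partial correctness.

The proof is at the end of Appendix A.2.

## 5 Limits of verification

One would like Theorem 4.2(1) to hold with $\theta=1$, to hold for partial correctness, and to give derivations of moderate size. We show that each of these is impossible. Call a proof system *effective* if its derivable explicit formulas are recursively enumerable.

**Theorem 5.1.**

1. Total correctness of explicit formulas is $\Pi^0_1$-complete. Hardness holds even for programs that terminate almost surely under every scheduler. Hence no sound effective system derives all totally correct explicit formulas.
2. Fix any rational $\theta\in(0,1]$. No effective system that is sound for partial correctness derives $\{\theta\Theta\}S\{\Psi\}$ for every partially correct explicit $\{\Theta\}S\{\Psi\}$.

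The proof, by reduction from probabilistic automata, is in Appendix A.4.

**Theorem 5.2.** The following problems for explicit formulas are TOWER-complete.

1. Deciding $\models_{tot}\{P\}S\{Q\}$ for projectors $P$ and $Q$.
2. For fixed rational $\theta\in(0,1)$, distinguishing $\models_{tot}\{\Theta\}S\{\Psi\}$ from $\not\models_{tot}\{\theta\Theta\}S\{\Psi\}$.

Hardness holds for $\{I\}L\{I\}$, where the body of $L$ is a choice among channels. It holds under the promise that either $L$ terminates almost surely on all inputs under all schedulers, or some scheduler gives termination probability zero on a designated input.

*Proof.* (Sketch) The scheduler spells out a word. With small probability the loop starts a test on a factor of this word, and it exits if the test fails. Tests of total dimension $O(k)$ force the word to count beyond $\mathrm{tow}(k)$. Details are in Appendix A.5. ∎

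The hard instances belong to the model of [3, 5], so the termination problem studied there is not elementary. It also follows that no sound proof system has proofs of elementary size, checkable in elementary time, for all terminating loops.

For that model we can determine the height of the tower up to a constant factor.

**Theorem 5.3.** Consider a loop that chooses among $m$ channels in dimension $D$ and terminates almost surely on all inputs under all schedulers. On every input and under every scheduler, it exits with positive probability within $\exp_{O(D)}(m)$ iterations. For every $k$ there is such a loop with $D,m=O(k)$ that can run for $\mathrm{tow}(k)$ iterations with exit probability zero.

This is also proved in Appendix A.5. For the loops in the second statement, $K>\mathrm{tow}(k)$ in Theorem 3.2.

## 6 Conclusion

Total correctness of nondeterministic quantum programs admits machine-checkable proofs up to an arbitrarily small relative loss. Some loss is unavoidable, and the cost of such verification is exactly TOWER. Partial correctness admits no comparable result.

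Two questions remain open. The height $O(\nu d^2)$ in Theorem 3.2 is matched by our examples only up to a power of $d$. We have also not treated programs that combine demonic and angelic choice.

## Appendix A. Proof details

### A.1 Proof of Theorem 3.2

The right-hand relation is Lemma 3.1. We prove the left-hand one, regarding all subprograms as acting on the qubits $V$.

**Step 1: Kraus spans.** We show that each subprogram $S$ has a number $N_S$ with the following property. For all $n\ge N_S$ and $\mathcal F\in[\![S^{[n]}]\!]$, there is $\widehat{\mathcal F}\in[\![S]\!]$ with $\mathcal K(\widehat{\mathcal F})\subseteq\mathcal K(\mathcal F)$.

For basic commands take $N_S=1$. For the three binary constructs, take the maximum over the components and use (1).

For a loop, let $\mathbb A=[\![B^{[N_B]}]\!]$, $r=d^2+2$, and $N_L=\max\{N_B,Z(r,|\mathbb A|)\}$. Applying Lemma 3.1 to each letter and truncating shows that $\mathcal F$ dominates $\mathcal F_w$ for some $w\in\mathbb A^{N_L}$. Write $w=uz_rv$ as in Lemma 2.2.

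Each $z_i$ is a prefix of $z_{i+1}$, so the $r$ spaces $\mathcal K(\mathcal F_{z_i})$ form an increasing chain. Their dimensions are at most $d^2$, so two consecutive ones coincide. Thus for some $i$, with $z=z_i$ and $y=z_ix_i$, equations (1) and (2) give
$$\mathcal K(\mathcal F_z)=\mathcal K(\mathcal F_{yz})=\mathcal K(\mathcal F_y)+\mathcal K(\mathcal F_z)\,\mathcal K(\mathcal T_y).$$
So $\mathcal K(\mathcal F_z)$ contains $\mathcal K(\mathcal F_y)$ and is closed under right multiplication by $\mathcal K(\mathcal T_y)$. Since $\mathcal F_{y^\omega}=\sum_{j\ge0}\mathcal F_y\circ\mathcal T_y^j$, we get $\mathcal K(\mathcal F_{y^\omega})\subseteq\mathcal K(\mathcal F_z)$. Hence
$$\mathcal K(\mathcal F_{uy^\omega})\subseteq\mathcal K(\mathcal F_{uz})\subseteq\mathcal K(\mathcal F_w)\subseteq\mathcal K(\mathcal F).$$
Replace each letter $\mathcal E$ of $uy^\omega$ by the element $\widehat{\mathcal E}\in[\![B]\!]$ given by induction. By (1), the resulting scheduler $\eta$ satisfies $\mathcal K(\mathcal F_\eta)\subseteq\mathcal K(\mathcal F)$.

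**Step 2: amplification.** Fix a loop $L$ and put $N=N_L$. Choose a rational $c\in(0,1]$ such that $cd$ is at most every nonzero eigenvalue of $J(\mathcal F)$, for all $\mathcal F$ in the finite set $[\![L^{[N]}]\!]$. By Lemma 3.1, Step 1 and Lemma 2.1, each $u\in[\![B]\!]^N$ has some $\mathcal G\in[\![L]\!]$ with $c\,\mathcal G\preceq\mathcal F_u$.

Let $\mathbb F_t=\{\mathcal F_w:w\in[\![B]\!]^t\}$, $\lambda_0=0$, and $\lambda_{j+1}=\lambda_j+(1-\lambda_j)c$. Thus $1-\lambda_j\le e^{-cj}$. We claim that
$$\lambda_j[\![L]\!]\trianglelefteq\mathbb F_{jN}.\tag{5}$$
This is trivial for $j=0$. For the induction step, let $|u|=N$ and $|v|=jN$. Choose $\mathcal G$ as above, and choose $\mathcal G'\in\operatorname{conv}[\![L]\!]$ with $\lambda_j\mathcal G'\preceq\mathcal F_v$. By (2), the map $\mathcal G''=\mathcal F_u+\mathcal G'\circ\mathcal T_u$ lies in $\operatorname{conv}[\![L]\!]$, and
$$\mathcal F_{uv}\succeq(1-\lambda_j)\mathcal F_u+\lambda_j\mathcal G''\succeq(1-\lambda_j)c\,\mathcal G+\lambda_j\mathcal G''.$$
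The last two coefficients sum to $\lambda_{j+1}$, which proves (5).

**Step 3: structural induction.** For basic commands take $K=1$. For binary constructs, twice the maximum of the two constants suffices, because $(1-2^{-k-1})^2\ge1-2^{-k}$.

For a loop, take $K_L=4K_B\lceil1/c\rceil N$. Given $k$, put $j=2k\lceil1/c\rceil$, $t=jN$ and $\theta=1-2^{-2t}$. If $n\ge K_Lk=2tK_B$, then $n\ge t$, and $\theta[\![B]\!]\trianglelefteq[\![B^{[n]}]\!]$ by induction.

Each element of $[\![L^{[n]}]\!]$ dominates some $\mathcal F_{\mathcal E_1\cdots\mathcal E_t}$ with $\mathcal E_i\in[\![B^{[n]}]\!]$. Choose $\mathcal G_i\in\operatorname{conv}[\![B]\!]$ with $\theta\mathcal G_i\preceq\mathcal E_i$. Then $\theta^t\mathcal F_{\mathcal G_1\cdots\mathcal G_t}\preceq\mathcal F_{\mathcal E_1\cdots\mathcal E_t}$. Also $\mathcal F_{\mathcal G_1\cdots\mathcal G_t}\in\operatorname{conv}\mathbb F_t$, since $\mathcal F_w$ is affine in each letter. Together with (5), this gives $\theta^t\lambda_j[\![L]\!]\trianglelefteq[\![L^{[n]}]\!]$. Finally, $t\ge2k$ implies
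$$\theta^t\lambda_j\ge1-t2^{-2t}-e^{-2k}\ge1-2^{-k}.$$

**Step 4: effectiveness.** The set $[\![B^{[N_B]}]\!]$ is computable in time elementary in $N_B$ and $|S|$. So $N_L$ is bounded by $O(d^2)$ exponentiations of $N_B+|S|$. The constant $c$ is computed by exact algebraic arithmetic in time elementary in $N_L$ and $|S|$. There are fewer than $\nu$ levels of nesting, and $K$ is a product of $O(|S|)$ numbers so obtained. This gives the stated bound. ∎

### A.2 Proofs of Theorems 4.1, 4.2(1) and 4.3

**Soundness.** The retained rules are sound by [1].

For (Frame), let $\Lambda\in\mathbb L$, $M\in\Psi$ and $\mathcal E\in[\![S]\!]$. The maps $\Lambda^\dagger$ and $\mathcal E$ act on disjoint qubits, so they commute. Therefore
$$\operatorname{tr}(\Lambda(M)\mathcal E(\rho))=\operatorname{tr}(M\,\mathcal E(\Lambda^\dagger(\rho)))\ge\mathrm{Exp}(\Lambda^\dagger(\rho)\models\Theta)\ge\mathrm{Exp}(\rho\models\mathbb L(\Theta)).$$

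For (Loop), fix $\rho$ and a scheduler $\eta$. Let $\rho_i=\mathcal T_u(\rho)$, where $u$ is the prefix of $\eta$ of length $i$. Put
$$\sigma_i=\mathcal P^0(\rho_i),\qquad a_i=\mathrm{Exp}(\mathcal P^1(\rho_i)\models\Theta),\qquad g_i=\mathrm{Exp}(\mathcal P^1(\rho_i)\models\Gamma).$$
The three premises give
$$a_i\le\mathrm{Exp}(\sigma_{i+1}\models\Psi)+a_{i+1},\qquad g_i\le\tfrac12(\operatorname{tr}\sigma_{i+1}+g_{i+1}),\qquad ca_i\le g_i.$$
Since $\sum_i\operatorname{tr}\sigma_i\le\operatorname{tr}\rho$, we have $\operatorname{tr}\sigma_i\to0$. The bounded sequence $g_i$ thus satisfies $\limsup g_i\le\frac12\limsup g_i$. Hence $g_i\to0$ and $a_i\to0$. Summing the first inequality gives
$$\mathrm{Exp}(\rho\models[\Psi,\Theta])\le\sum_{i\ge0}\mathrm{Exp}(\sigma_i\models\Psi)\le\mathrm{Exp}(\mathcal F_\eta(\rho)\models\Psi).$$

**Completeness.** We first construct the ranking assertions.

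**Lemma A.1.** For every loop $L$ there are an integer $n_L$, a rational $c_L>0$ and a finite assertion $\Gamma_L$ such that
$$\Gamma_L\sqsubseteq_{\inf}wp.B^{[n_L]}.\big(\tfrac12[I,\Gamma_L]\big),\qquad c_L\,wp.(B;L).I\sqsubseteq_{\inf}\Gamma_L.$$
If $L$ is explicit, they are explicit and computable.

*Proof.* Let $n=n_L$ be the constant $K$ for the program $B;L$. Put $\Delta_j=wp.(B^{[n]};W_j).I$, so that $\Delta_0=\{0\}$ and $\Delta_{j+1}=wp.B^{[n]}.[I,\Delta_j]$. Define
$$\Gamma_0=\{0\},\qquad\Gamma_{j+1}=wp.B^{[n]}.\big(\tfrac12[I,\Gamma_j]\big).$$
Monotonicity and induction on $j$ give $\Gamma_j\sqsubseteq_{\inf}\Gamma_{j+1}$ and $2^{-j}\Delta_j\sqsubseteq_{\inf}\Gamma_j$. By (4), $\frac12wp.(B;L).I\sqsubseteq_{\inf}\Delta_n$. Take $\Gamma_L=\Gamma_n$ and $c_L=2^{-n-1}$. ∎

**Lemma A.2.** For all $\Psi$ and $1\le n\le\infty$, the formula $\{wp.S^{[n]}.\Psi\}S\{\Psi\}$ is derivable using only the ranking assertions $\Gamma_L$. If $n<\infty$ and $S,\Psi$ are explicit, the derivation is explicit and computable.

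*Proof.* We use induction on $S$, for all $n$ and $\Psi$ simultaneously.

First we reduce to a single postcondition. Consider the projector
$$\Omega=\frac1d\sum_{i,j<d}|i\rangle\langle j|\otimes|i\rangle\langle j|,$$
where the first tensor factor is $V$ and the second consists of the remaining qubits. For a predicate $M=\sum_{i,j<d}|i\rangle\langle j|\otimes M_{ij}$, define a map on the second factor by
$$\Lambda_M(A)=d\sum_{i,j<d}\langle i|A|j\rangle M_{ij}.$$
It is completely positive by Choi's theorem. It satisfies $\Lambda_M(\Omega)=M$ and commutes with $\mathcal E^\dagger$ for every $\mathcal E$ acting on $V$. So (Frame) with $\mathbb L=\{\Lambda_M:M\in\Psi\}$ turns the formula for $\Omega$ into the formula for $\Psi$.

Now let $\Psi=\{\Omega\}$. Basic commands follow from the axioms and (Imp). Sequencing follows from (Seq), and choice from (Imp) and (NDet). For conditionals, (Meas) applies because
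$$wp.\mathbf{if}^{[n]}.\Omega=[\,wp.S_0^{[n]}.\Omega,\ wp.S_1^{[n]}.\Omega\,].$$

For a loop, put $\Theta=wp.(B^{[n]};W_{n-1}).\Omega$, reading $W_{n-1}$ as $L$ when $n=\infty$. Then $wp.L^{[n]}.\Omega=[\Omega,\Theta]$, by the definition of $W_n$ or by (3). We check the premises of (Loop).

- Every element of $[\![L^{[n]}]\!]$ dominates an element of $[\![W_{n-1}]\!]$. So $\Theta\sqsubseteq_{\inf}wp.B^{[n]}.[\Omega,\Theta]$, and induction with (Imp) gives $\{\Theta\}B\{[\Omega,\Theta]\}$.
- Lemma A.1, induction with parameter $n_L$, and (Imp) give $\{\Gamma_L\}B\{\frac12[I,\Gamma_L]\}$.
- We have $\Theta\sqsubseteq_{\inf}wp.(B;L).I$, so $c_L\Theta\sqsubseteq_{\inf}\Gamma_L$.

If $n$ is finite and $S,\Psi$ are explicit, every set used above is explicit and computable. ∎

Theorem 4.1 follows from Lemma A.2 with $n=\infty$ and (Imp).

For Theorem 4.2(1), choose $k$ with $1-2^{-k}\ge\theta$. If the formula is valid, (4) gives $\theta\Theta\sqsubseteq_{\inf}wp.S^{[Kk]}.\Psi$. Now apply Lemma A.2 and (Imp). The converse follows from soundness by letting $\theta\to1$. ∎

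**Partial correctness.** Validity means that, for all $\rho$, $\mathcal E\in[\![S]\!]$ and $M\in\Psi$,
$$\operatorname{tr}((I-M)\mathcal E(\rho))\le\sup_{M'\in\Theta}\operatorname{tr}((I-M')\rho).$$
Substituting $\Lambda^\dagger(\rho)$ for $\rho$ proves (Frame′) sound.

For completeness we derive $\{wlp.S.\Psi\}S\{\Psi\}$ by structural induction. Rule (Frame′) with $\mathbb L=\{\Lambda_{I-M}:M\in\Psi\}$ reduces the task to the single postcondition $R=I-\Omega$. Basic commands, sequencing and choice are handled as in Lemma A.2. Conditionals and loops follow from (Meas) and (While), using
$$wlp.\mathbf{if}.R=[wlp.S_0.R,\ wlp.S_1.R],\qquad wlp.L.R=[R,\ wlp.B.(wlp.L.R)].$$
This proves Theorem 4.3. ∎

### A.3 Proof of Theorem 4.2(2)

For a projector $P$, let $\mathcal E\langle P\rangle$ be the projector onto the support of $\mathcal E(P)$. Let $sp.S.P$ be the join of these projectors over $\mathcal E\in[\![S]\!]$.

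This projector is computable by recursion on $S$. The only nontrivial case is a loop. There, let $R$ be the join of all $\mathcal T_u\langle P\rangle$ with $u\in[\![B]\!]^*$. It is the least projector above $P$ with $sp.B.(\mathcal P^1\langle R\rangle)\sqsubseteq R$. The increasing iteration that computes it is bounded in length by the dimension. Then $sp.L.P=\mathcal P^0\langle R\rangle$.

Say that $S$ *terminates on* $P$ if the range of $P$ lies in $\ker(I-\mathcal E^\dagger(I))$ for every $\mathcal E\in[\![S]\!]$. This property is closed under joins. The formula $\{P\}S\{Q\}$ is totally correct iff $S$ terminates on $P$ and $sp.S.P\sqsubseteq Q$. It therefore suffices to derive $\{P\}S\{sp.S.P\}$ explicitly whenever $S$ terminates on $P$. We use induction on $S$, applying (Imp) tacitly.

- Basic commands follow from the axioms. For a choice, both branches terminate on $P$, and (NDet) applies.
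- If $S_0;S_1$ terminates on $P$, neither component can lose trace. So $S_0$ terminates on $P$, $S_1$ terminates on $sp.S_0.P$, and (Seq) applies.
- For a conditional, $S_i$ terminates on $Y_i=\mathcal P^i\langle P\rangle$. Rule (Meas) gives the precondition $Y_0+Y_1\sqsupseteq P$.
- For a loop, let $\rho$ be supported in $P$. For every finite $u$ and scheduler $\eta$,
$$\operatorname{tr}\rho=\operatorname{tr}\mathcal F_u(\rho)+\operatorname{tr}\mathcal F_\eta(\mathcal T_u(\rho))\le\operatorname{tr}\mathcal F_u(\rho)+\operatorname{tr}\mathcal T_u(\rho)\le\operatorname{tr}\rho.$$
Equality holds throughout, so $L$ terminates on $R$. Put $Y_i=\mathcal P^i\langle R\rangle$. By (3), $B;L$ terminates on $Y_1$. Hence $B$ terminates on $Y_1$, and $c_LY_1\sqsubseteq_{\inf}\Gamma_L$ by Lemma A.1. Since $sp.B.Y_1\sqsubseteq R\sqsubseteq[Y_0,Y_1]$, induction gives $\{Y_1\}B\{[Y_0,Y_1]\}$. Lemmas A.1 and A.2 derive the second premise of (Loop) explicitly. The rule yields $\{Y_0+Y_1\}L\{Y_0\}$, and $P\sqsubseteq Y_0+Y_1$. ∎

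This construction produces a candidate derivation for any explicit $P,S,Q$. The formula is valid iff the candidate is correct.

### A.4 Proof of Theorem 5.1

By (4), an explicit formula is totally correct iff $(1-2^{-k})\Theta\sqsubseteq_{\inf}wp.S^{[Kk]}.\Psi$ for all $k$. This is a $\Pi^0_1$ condition.

For the negative results we use the theorem of Condon and Lipton [22], proved in full in [23]. Fix a rational $\varepsilon>0$. From a two-counter machine one can compute a rational probabilistic automaton whose acceptance probabilities $p(w)$ have the following property. If the machine halts, some word has $p(w)>1-\varepsilon$. Otherwise every word has $p(w)<\varepsilon$.

Any channel with an algebraic Choi matrix is implemented by an explicit program that resets ancillas and applies a Stinespring unitary. This includes the measure-and-prepare channel of a rational stochastic matrix.

Take a register with basis states for the states of the automaton and two further states, $\mathrm{acc}$ and $\mathrm{rej}$. The program $S$ prepares the initial distribution and then loops until the register holds $\mathrm{acc}$ or $\mathrm{rej}$. Its body chooses either the transition for a letter or a final step. The final step sends accepting states to $\mathrm{acc}$ and all others to $\mathrm{rej}$. For $M=I-|\mathrm{acc}\rangle\langle\mathrm{acc}|$,
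$$wlp.S.M=\{(1-p(w))I:w\text{ a word}\}\cup\{I\}.$$
Take $\varepsilon=\theta/4$. If the machine does not halt, $\{\frac12I\}S\{M\}$ is partially correct. If it halts, even $\{\frac\theta2I\}S\{M\}$ is not. A system as in part (2) would therefore enumerate the non-halting machines, which is impossible.

For part (1), take $\varepsilon=1/4$. Let $S'$ be $S$ with each letter step changed as follows: with probability $1/2$ it moves instead to $\mathrm{acc}$ or $\mathrm{rej}$, each equally likely. Then $S'$ terminates almost surely under every scheduler, and
$$wp.S'.M=\big\{\big(\tfrac12+2^{-|w|}(\tfrac12-p(w))\big)I:w\text{ a word}\big\}\cup\{\tfrac12I\}.$$
So $\{\frac12I\}S'\{M\}$ is totally correct iff the machine does not halt. ∎

### A.5 Proofs of Theorems 5.2 and 5.3

**Membership in TOWER.** For problem (1), construct and check the candidate derivation of Appendix A.3. For problem (2), fix $k$ with $1-2^{-k}\ge\theta$ and test $\theta\Theta\sqsubseteq_{\inf}wp.S^{[Kk]}.\Psi$. The bound in Theorem 3.2 places both procedures in TOWER.

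**From monitors to loops.** A *monitor* of dimension $r$ over a finite alphabet assigns three integer matrices to each letter $a$:

- a start matrix $G_a$ with $r$ rows;
- an $r\times r$ update matrix $A_a$;
- a check matrix $C_a$ with $r$ columns.

For $u=a_1\cdots a_n$, put $A_u=A_{a_n}\cdots A_{a_1}$. A word is *legal* if $C_bA_uG_a=0$ for each of its factors $aub$, where $a$ and $b$ are letters. Block-diagonal sums of monitors impose the conjunction of their conditions.

**Lemma A.3.** From a monitor of dimension $r$ one can compute a loop in dimension $r+2$, with one rational channel per letter, and an input $|e\rangle$ with the following properties.

1. Starting from $|e\rangle$, the exit probability is zero as long as the word of choices is legal.
2. If there is no infinite legal word, the loop terminates almost surely on all inputs under all schedulers.

*Proof.* Add basis vectors $|e\rangle$ and $|h\rangle$ to $\mathbb C^r$, extend the matrices by zero, and let $P_0=|h\rangle\langle h|$. Define
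$$\mathcal D_a(\rho)=A_a\rho A_a^\dagger+\operatorname{tr}(\rho)\,G_aG_a^\dagger+\operatorname{tr}(C_a\rho C_a^\dagger)\,|h\rangle\langle h|.$$
Choose a rational $\delta\in(0,1)$ that makes every $\delta\mathcal D_a$ trace-nonincreasing. The channel for $a$ is
$$\mathcal E_a(\rho)=\delta\mathcal D_a(\rho)+\big(\operatorname{tr}\rho-\delta\operatorname{tr}\mathcal D_a(\rho)\big)|e\rangle\langle e|.$$

Start from $|e\rangle$ and apply a word $w$. The component of the state on $\mathbb C^r$ is a nonnegative combination of the matrices $A_uG_aG_a^\dagger A_u^\dagger$, over the suffixes $au$ of $w$. If $wb$ is legal, $C_b$ annihilates this component. This proves (1).

If there is no infinite legal word, König's lemma gives a length $\ell$ at which every word is illegal. Consider a factor $aub$ with $C_bA_uG_a\ne0$, and a state of trace $p$ entering the body at $a$. After $b$, positivity shows that the weight on $|h\rangle$ is at least
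$$p\,\delta^{|u|+2}\|C_bA_uG_a\|_F^2\ge p\,\delta^{|u|+2}.$$
The inequality holds because the matrix is a nonzero integer matrix. So every block of $\ell$ iterations removes at least a fraction $\delta^\ell$ of the surviving probability. This proves (2). ∎

To express this loop in the language of Sec. 3, pad $r+2$ to a power of two and use ancillas as in Appendix A.4.

**Nested counters.** Fix $k\ge1$ and an instance of the modified Post correspondence problem. The instance consists of pairs $(g_i,h_i)$ of words over $\{1,2\}$, including an initial pair with index $0$. A solution is a sequence $i_1,\dots,i_t$ with
$$g_0g_{i_1}\cdots g_{i_t}=h_0h_{i_1}\cdots h_{i_t}.$$
We add a pair of empty words for padding.

Our alphabet has bits $0_j,1_j$ of *level* $j$ for $1\le j\le k$. It also has the indices $i$, of level $k+1$, and a letter $\#$ of level $k+2$.

A *$j$-segment* of a word is a possibly empty factor, made of letters of level at most $j$, that is immediately preceded and followed by letters of level greater than $j$. For $j\le k$, its *value* is the binary number formed by its letters of level $j$. We impose the following conditions, where $1\le j\le k$.

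- **(a)** Every factor of length three has exactly one letter of level greater than $1$.
- **(b)** If two $j$-segments are separated by a single letter of level $j+1$, the value of the second is one more than the value of the first.
- **(c)** A $j$-segment preceded by a letter of level greater than $j+1$ contains no $1_j$. A $j$-segment followed by such a letter contains no $0_j$.
- **(d)** The indices in every $(k+1)$-segment form a solution.

Each of these $O(k)$ conditions has a monitor of constant dimension. To see this, consider a test with a constant number of control states and two integer registers $x,y$. It is started by a letter, updates its registers affinely, may give up, and may check an affine equation. Represent control state $s$ with registers $x,y$ by the vector $|s\rangle\otimes(1,x,y)^{\mathsf T}$, and giving up by the zero vector. Updates and checks then become linear.

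Conditions (a) and (c) need only finite control, and signal a violation by checking $1=0$.

For (b), a letter of level greater than $j$ starts the test in phase one with $x=y=0$. A bit $\beta$ of level $j$ performs $x:=2x+\beta$ in phase one and $y:=2y+\beta$ in phase two. Letters of lower level are ignored. In phase one, a letter of level $j+1$ switches to phase two, and any higher letter makes the test give up. In phase two, any letter of level greater than $j$ checks $y=x+1$ and ends the test.

For (d), let $\mathrm{val}$ read words over $\{1,2\}$ in base three, which is injective. The letter $\#$ starts the test with $x=\mathrm{val}(g_0)$ and $y=\mathrm{val}(h_0)$. Index $i$ performs $x:=3^{|g_i|}x+\mathrm{val}(g_i)$, and likewise for $y$ and $h_i$. Bits are ignored. The next $\#$ checks $x=y$ and ends the test.

We thus have a monitor of dimension $O(k)$ whose legal words are those satisfying (a)–(d). Put $\ell_1=2$ and $\ell_{j+1}=2^{\ell_j}-1$. Induction gives $\ell_{j+1}\ge\mathrm{tow}(j)+1$.

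**Lemma A.4.** If there is an infinite legal word, the instance has a solution. If the instance has a solution of length at most $\mathrm{tow}(k)$, there is an infinite legal word. In every case there is a legal word longer than $\mathrm{tow}(k)$.

*Proof.* Consider an infinite legal word. We show by induction on $j\le k+1$ that letters of level greater than $j$ occur infinitely often, and that each $j$-segment has exactly $\ell_j$ letters of level $j$. For $j=1$ this is (a).

Assume the claim for some $j\le k$. The values of $j$-segments are then less than $2^{\ell_j}$. If letters of level greater than $j+1$ occurred only finitely often, (b) would make these values unbounded. So such letters occur infinitely often.

A $(j+1)$-segment has the form $u_0\beta_1u_1\cdots\beta_tu_t$, where the $u_i$ are $j$-segments and the $\beta_i$ have level $j+1$. By (b) and (c), $u_i$ has value $i$ and $u_t$ has value $2^{\ell_j}-1$. Hence $t=\ell_{j+1}$, which completes the induction. In particular a $(k+1)$-segment exists, and (d) gives a solution.

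For the other statements, we encode each string $\beta$ of $\ell_j$ letters of level $j$. Put $\langle\beta\rangle_1=\beta$ and
$$\langle\beta\rangle_{j+1}=u_0\beta_1u_1\cdots\beta_tu_t,\qquad t=\ell_{j+1},$$
where $u_i$ is the level-$j$ encoding of the $\ell_j$-digit binary expansion of $i$. For every string $\beta$ of $\ell_{k+1}$ indices, the word $(\#\langle\beta\rangle_{k+1})^\omega$ satisfies (a)–(c). It satisfies (d) if $\beta$ is a padded solution.

For any $\beta$, the prefix $\#\langle\beta\rangle_{k+1}$ is legal, because it contains no $(k+1)$-segment. Its length exceeds $\mathrm{tow}(k)$. ∎

**Hardness.** Let a deterministic machine decide a language in time $\mathrm{tow}(e(|x|))$, with $e$ elementary. The standard reduction [24] maps $x$ to an instance that is solvable iff $x$ is accepted. In that case there is a solution of length polynomial in $|x|$ and the running time. This length is at most $\mathrm{tow}(k)$ for some $k$ elementary in $|x|$.

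Apply Lemmas A.3 and A.4. If $x$ is accepted, some scheduler gives termination probability zero on $|e\rangle$, so $\{\theta I\}L\{I\}$ fails for every $\theta>0$. If $x$ is rejected, $\{I\}L\{I\}$ holds. Since TOWER is closed under complement, Theorem 5.2 follows. ∎

**Height of the tower.** For the examples in Theorem 5.3, use the unsolvable instance with $g_0=1$, $h_0=2$ and only the padding pair besides. Lemmas A.3 and A.4 give a terminating loop with $D,m=O(k)$ that can avoid exiting for more than $\mathrm{tow}(k)$ iterations.

For the upper bound, let $E_w=\ker\mathcal F_w^\dagger(I)$. Take a word $w$ of length $Z(D+2,m)$, and write $w=uz_{D+2}v$ as in Lemma 2.2. The spaces $E_{z_i}$ decrease, so $E_z=E_{yz}$ for some $z=z_i$ and $y=z_ix_i$. By (2),
$$E_{yz}=\{\psi\in E_y:\mathcal K(\mathcal T_y)\psi\subseteq E_z\}.$$
Thus $E_z$ lies in $E_y$ and is invariant under $\mathcal K(\mathcal T_y)$. Hence $E_z\subseteq E_{y^\omega}$, which is zero because the loop terminates.

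Now suppose $\mathcal F_w(\rho)=0$ for a positive $\rho$. Then $\mathcal F_u(\rho)=0$ and $\mathcal F_z(\mathcal T_u(\rho))=0$, so $\mathcal T_u(\rho)=0$. The letters are channels, so $\operatorname{tr}\rho=\operatorname{tr}\mathcal F_u(\rho)+\operatorname{tr}\mathcal T_u(\rho)=0$. Every input therefore exits with positive probability within $Z(D+2,m)\le\exp_{O(D)}(m)$ iterations. ∎
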